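\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title{Hermite Equality from Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that, among polynomials with simple real
roots, only translated and scaled Hermite polynomials attain equality in
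the finite free Stam and entropy-power inequalities. The earlier proofs
rest on the Helton--Vinnikov theorem. Ours uses the positive weights at
the critical points that appear in OpenAI's proof of the Stam inequality.
These weights are constant exactly for Hermite polynomials, and Rolle's
theorem shows that convolution averages them with strictly positive
coefficients. Their harmonic mean gives the Fisher information, and their
geometric mean gives a recursion in the degree for the entropy power.
Jensen's and H\"older's inequalities then yield both inequalities together
with their equality cases. The proof is self-contained and uses neither
hyperbolic polynomials nor the heat flow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Reciprocal Fisher information and entropy power are superadditive for sums
of independent random variables, with equality only for Gaussians. In
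finite free probability the same statements hold for real-rooted
polynomials, with Hermite polynomials in the role of Gaussians. The purpose
of this paper is to prove the uniqueness of these extremizers using only
calculus and elementary algebra.

Let \(\cP_n\) be the set of monic polynomials of degree \(n\) with \(n\)
distinct real roots. For \(n\geq2\) and \(p\in\cP_n\) with roots
\(\alpha_1,\ldots,\alpha_n\), put
\[
 s_k=\sum_{l\ne k}\frac1{\alpha_k-\alpha_l}
    =\frac{p''(\alpha_k)}{2p'(\alpha_k)},
 \qquad
 \Disc(p)=\prod_{k<l}(\alpha_k-\alpha_l)^2.
\]
The finite free Fisher information and entropy power of \(p\) are
\[
 \Phi_n(p)=\frac4{n(n-1)^2}\sum_k s_k^2,
 \qquad
 \cN_n(p)=\Disc(p)^{2/(n(n-1))}.
\]
Write \(\boxplus_n\) for the finite free additive convolution
\cite{Walsh22,MSS22}, whose definition is recalled in
Section~\ref{sec:prelim}. The inequalities
\begin{align}
 \frac1{\Phi_n(f\boxplus_ng)}
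   &\geq\frac1{\Phi_n(f)}+\frac1{\Phi_n(g)},\label{eq:stam}\\
 \cN_n(f\boxplus_ng)&\geq\cN_n(f)+\cN_n(g)\label{eq:epi}
\end{align}
were conjectured by Shlyakhtenko and by Gribinski~\cite{Gribinski19},
respectively, and proved by Garza-Vargas, Srivastava, and
Stier~\cite{GVS26}.

Let \(\He_n\) be the monic solution of \(\He_n''-x\He_n'+n\He_n=0\), and
set \(H_{n,\tau}(x)=\tau^{n/2}\He_n(x/\sqrt\tau)\) for \(\tau>0\).
Hashemi and Hyun~\cite[Theorem~1.5]{HH26} proved that the translates of
these polynomials are the only extremizers in \(\cP_n\). The same result
was obtained independently in the revised version of~\cite{GVS26}. Both
proofs reduce Stam equality to the simplicity of a singular value of the
Jacobian of the convolution root map, and both establish that simplicity
with the Helton--Vinnikov theorem~\cite{HV07}. The argument below does not
pass through this singular value.

\subsection{Main idea}
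We work at the critical points instead of the roots. For \(p\in\cP_n\),
put \(p_1=p'/n\), and let \(a_1<\cdots<a_{n-1}\) be the roots of \(p_1\).
There is a partial fraction expansion
\begin{equation}\label{eq:weights}
 \frac{p(x)}{p_1(x)}=x-\mu-\sum_{j=1}^{n-1}\frac{w_j(p)}{x-a_j},
 \qquad
 w_j(p)=-\frac{p(a_j)}{p_1'(a_j)},
\end{equation}
with \(\mu\in\R\). We call the numbers \(w_j(p)\) the \emph{weights} of
\(p\). They are positive, and when they are all equal,
\eqref{eq:weights} is the Hermite differential equation.

Reciprocal Fisher information is a fixed multiple of the harmonic mean of
the weights. The entropy power of \(p\) is determined by their geometric
mean and by the entropy power of \(p_1\). Each weight of
\(f\boxplus_ng\) is an average of all the weights of \(f\) plus an average
of all the weights of \(g\). Averaging a non-constant vector strictly
increases both means, so equality is possible only for constant weights.

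\subsection{Main results}
The first theorem makes the averaging precise. A non-negative square matrix
is \emph{doubly stochastic} if all its rows and columns sum to one.

\begin{theorem}[Strict averaging of the weights]\label{thm:transport}
Let \(n\geq2\) and \(f,g\in\cP_n\). Then \(h=f\boxplus_ng\) belongs to
\(\cP_n\), and there are doubly stochastic matrices \(K,L\), all of whose
entries are strictly positive, such that
\begin{equation}\label{eq:transport}
 w(h)=Kw(f)+Lw(g).
\end{equation}
\end{theorem}

From it we deduce the full equality theorem of~\cite{HH26,GVS26}, and we
reprove the two inequalities along the way.

\begin{theorem}[Hermite equality]\label{thm:main}
Let \(n\geq2\) and \(f,g\in\cP_n\). Then \eqref{eq:stam} and
\eqref{eq:epi} hold. In each of them, equality holds if and only if
\begin{equation}\label{eq:hermite-pair}
 f(x)=H_{n,\tau}(x-\mu),\qquad g(x)=H_{n,\sigma}(x-\nu)
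\end{equation}
for some \(\tau,\sigma>0\) and \(\mu,\nu\in\R\).
\end{theorem}

\subsection{Discussion}
The closest earlier argument is OpenAI's proof of
\eqref{eq:stam}~\cite{OpenAI26}, written for Problem~4 of the First Proof
project~\cite{FirstProof}. The weights, the residue formula
\eqref{eq:fisher}, the identity \eqref{eq:transport} with non-negative
doubly stochastic matrices, and the deduction of \eqref{eq:stam} from them
by convexity all come from that proof. We describe it from memory. As we
recall it, non-negativity is obtained there from the preservation of
interlacing, and neither equality nor entropy power is treated.

The matrices \(K\) and \(L\) are the two partial Jacobians of the
convolution root map in degree \(n-1\), although we do not use this. Such
Jacobians are doubly stochastic by~\cite{GVS26}. Hashemi and Hyun
\cite[Theorem~5.1]{HH26} derived the strict positivity of their entries
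from Fujie's multiplicity theorem~\cite{Fujie}. They applied it to the
contraction of scores and root distances, separately from their equality
proof. Our proof of positivity uses Laguerre's classical method of polar
derivatives, which also appears in~\cite[\S2]{Gribinski19}. The inequality
\eqref{eq:rayleigh} that it produces is a strict case of the Rayleigh
inequality for multiaffine stable polynomials~\cite{Branden07}.

Our contribution has three parts. We observe that strict positivity, used
on the weights one degree lower, already decides equality in Stam. We give
a short direct proof of that positivity. Finally, we obtain the
entropy-power inequality and its equality case by induction on the degree,
in place of de Bruijn's identity and the heat-flow interpolation. No result
from the papers above is assumed, not even Walsh's theorem that convolution
preserves real-rootedness. The theorems of~\cite{HH26} on split and
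singular plane curves are not needed, and we do not reprove them.

Section~\ref{sec:prelim} records the identities for convolution and for the
weights. Theorem~\ref{thm:transport} is proved in
Section~\ref{sec:transport}, and Theorem~\ref{thm:main} in
Section~\ref{sec:equality}.

\section{Finite free preliminaries}\label{sec:prelim}

Throughout, \(m=n-1\) and \(\partial=d/dx\). A \emph{symbol} of a monic
real polynomial \(p\) of degree \(n\) is a real polynomial \(\hat p\) with
\(p=\hat p(\partial)x^n\). Symbols exist because the derivatives of \(x^n\)
span the polynomials of degree at most \(n\). Since \(\hat p(0)=1\), the
operator \(\hat p(\partial)\) sends monic polynomials to monic polynomials
of the same degree. The convolution of two monic polynomials of degree
\(n\) is
\[
 h=f\boxplus_ng=\hat f(\partial)\hat g(\partial)x^n
   =\hat g(\partial)f=\hat f(\partial)g.
\]
It does not depend on the choice of symbols, and expanding the product
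gives the usual coefficient formula~\cite{MSS22}.

Differentiation gives \(p_1=\hat p(\partial)x^m\), so \(\hat p\) is also a
symbol of \(p_1\). Hence
\begin{equation}\label{eq:derivative}
 h_1=\hat g(\partial)f_1=\hat f(\partial)g_1=f_1\boxplus_mg_1.
\end{equation}
The commutation rule
\(\hat p(\partial)\,x=x\,\hat p(\partial)+\hat p'(\partial)\), applied to
\(x^m\), gives \(p-xp_1=\hat p'(\partial)x^m\). The product rule for the
symbol \(\hat f\hat g\) of \(h\) therefore reads
\begin{equation}\label{eq:leibniz}
 h-xh_1=\hat g(\partial)(f-xf_1)+\hat f(\partial)(g-xg_1).
\end{equation}

The expansion \eqref{eq:weights} defines real weights for every monic real
\(p\) with \(p_1\in\cP_m\). By Rolle's theorem this includes every
\(p\in\cP_n\).

\begin{lemma}[Positive and constant weights]\label{lem:weights}
Let \(p\) be a monic real polynomial of degree \(n\geq2\) with
\(p_1\in\cP_m\).
\begin{enumerate}
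\item All weights of \(p\) are positive if and only if \(p\in\cP_n\).
\item All weights of \(p\) equal \(\tau>0\) if and only if \(p\) is a
translate of \(H_{n,\tau}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If \(p\in\cP_n\), then \(p(a_j)\ne0\) and
\begin{equation}\label{eq:inverse-weight}
 \frac n{w_j(p)}=-\frac{p''(a_j)}{p(a_j)}
 =-\Bigl(\frac{p'}p\Bigr)'(a_j)=\sum_k\frac1{(a_j-\alpha_k)^2}>0.
\end{equation}
Conversely, if the weights are positive, then \eqref{eq:weights} runs from
\(-\infty\) to \(+\infty\) on each of the \(n\) intervals of
\(\R\setminus\{a_1,\ldots,a_m\}\). So \(p\) has a root in each of them.

(ii) If all weights equal \(\tau\), then \eqref{eq:weights} says that
\(p=(x-\mu)p_1-\tau p_1'\), or
\[
 \tau p''-(x-\mu)p'+np=0.
\]
The polynomial \(H_{n,\tau}(x-\mu)\) solves this equation. It is the only
monic solution of degree \(n\), because the operator on the left multiplies
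the leading coefficient of a polynomial of degree \(d<n\) by \(n-d\ne0\).
Conversely, evaluating the equation at \(a_j\) gives \(w_j(p)=\tau\).
\end{proof}

For \(u\in(0,\infty)^m\), denote the harmonic and geometric means by
\[
 M_{-1}(u)=\Bigl(\frac1m\sum_j\frac1{u_j}\Bigr)^{-1},
 \qquad
 M_0(u)=\Bigl(\prod_ju_j\Bigr)^{1/m}.
\]

\begin{lemma}[Information in terms of the weights]\label{lem:information}
For \(n\geq2\) and \(p\in\cP_n\),
\begin{align}
 1/\Phi_n(p)&=m\,M_{-1}(w(p)),\label{eq:fisher}\\
 \cN_n(p)&=n^{2/m}\,M_0(w(p))^{2/n}\,\cN_m(p_1)^{1-2/n},
 \label{eq:entropy}
\end{align}
where the last factor is omitted when \(n=2\).
\end{lemma}

\begin{proof}
The rational function \((p'')^2/(pp')\) is \(O(x^{-3})\) at infinity, so
its residues sum to zero. The residue at \(\alpha_k\) is \(4s_k^2\), and
the residue at \(a_j\) is \(p''(a_j)/p(a_j)=-n/w_j(p)\). Thus
\(4\sum_ks_k^2=n\sum_j1/w_j(p)\), which is \eqref{eq:fisher}.

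Next, \(|p(a_j)|=w_j(p)\,|p_1'(a_j)|\), so
\[
 \Disc(p)=\prod_k|p'(\alpha_k)|
 =n^n\prod_{k,j}|\alpha_k-a_j|
 =n^n\prod_j|p(a_j)|
 =n^nM_0(w(p))^m\Disc(p_1),
\]
with \(\Disc(p_1)=1\) when \(n=2\). Raising this to the power \(2/(nm)\)
gives \eqref{eq:entropy}.
\end{proof}

\section{Rolle's theorem and strict averaging}\label{sec:transport}

The following sign property will make the entries of \(K\) and \(L\)
positive. Repeated differentiation reduces it to the positivity of the
discriminant of a quadratic.

\begin{lemma}[Common sign]\label{lem:sign}
Let \(q\in\cP_m\) have symbol \(\hat q\), and let
\(r=\prod_{k=1}^m(x-a_k)\) with all \(a_k\) real. At every real root \(c\)
of \(\hat q(\partial)r\), the \(m\) polynomials
\(\ell_j=\hat q(\partial)\bigl(r/(x-a_j)\bigr)\) take nonzero values of the
same sign.
\end{lemma}

\begin{proof}
For \(m=1\) we have \(\ell_1=1\), so assume \(m\geq2\). Put
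\[
 F(z_1,\ldots,z_m)
 =\Bigl[\hat q(\partial)\prod_{k=1}^m(x+z_k)\Bigr]_{x=0},
 \qquad F_j=\frac{\partial F}{\partial z_j}.
\]
Since \(\hat q(\partial)\) commutes with translations, we have
\(F(t,\ldots,t)=q(t)\). For the same reason, \(F=0\) and \(F_j=\ell_j(c)\)
at the point \((c-a_1,\ldots,c-a_m)\). It therefore suffices to show that
\(F_jF_k>0\) at every real zero of \(F\), for all \(j\ne k\).

Let \(Q(X,Y)=Y^mq(X/Y)\). Then
\begin{equation}\label{eq:polar}
 F(z)=\frac1{m!}\prod_{k=1}^m(z_k\partial_X+\partial_Y)\,Q.
\end{equation}
Indeed, both sides are symmetric and affine in each \(z_k\). They are thus
linear combinations of the elementary symmetric polynomials, and are
determined by their values at the points \((t,\ldots,t)\). There the right
side equals \(Q(t,1)=q(t)\), by homogeneity.

Call a binary form \(P\) of degree \(d\) \emph{simple} if it is a product
of \(d\) pairwise non-proportional real linear forms. Equivalently,
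\(P(X,1)\) has degree \(d\) or \(d-1\), and its roots are real and
distinct. If \(P\) is simple and \(d\geq2\), the second description and
Rolle's theorem show that \(\partial_XP\) is simple of degree \(d-1\). The
first description is invariant under real linear changes of coordinates, so
the same holds for the derivative in any nonzero real direction.

Now fix \(z\in\R^m\) and \(j\ne k\). Apply to the simple form \(Q/m!\) the
\(m-2\) operators in \eqref{eq:polar} with index different from \(j,k\).
The result is a simple quadratic form \(\frac12(AX^2+2BXY+CY^2)\), so
\(B^2>AC\). Its coefficients do not involve \(z_j\) or \(z_k\). The two
remaining operators give \(F=Az_jz_k+B(z_j+z_k)+C\), and hence
\begin{equation}\label{eq:rayleigh}
 F_jF_k-AF=(Az_k+B)(Az_j+B)-AF=B^2-AC>0.
\end{equation}
In particular, \(F_jF_k>0\) wherever \(F=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
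We use induction on \(n\). We have \(f_1,g_1\in\cP_m\), and
\(h_1=f_1\boxplus_mg_1\) by \eqref{eq:derivative}. So \(h_1\in\cP_m\),
trivially if \(m=1\) and by the induction hypothesis otherwise. In
particular, \(w(h)\) is defined. Let \(a_j\) and \(c_i\) be the increasingly
ordered roots of \(f_1\) and \(h_1\), and set
\[
 \ell_j=\hat g(\partial)\frac{f_1}{x-a_j},
 \qquad
 K_{ij}=\frac{\ell_j(c_i)}{h_1'(c_i)}
 \qquad(1\leq i,j\leq m).
\]
Define \(L\) in the same way, with \(f\) and \(g\) interchanged.

The rows of \(K\) sum to one because
\(\sum_j\ell_j=\hat g(\partial)f_1'=h_1'\). Since \(\ell_j\) is monic of
degree \(m-1\), comparing leading coefficients in the Lagrange
interpolation formula \(\ell_j=\sum_iK_{ij}\,h_1/(x-c_i)\) shows that the
columns sum to one. By Lemma~\ref{lem:sign}, with \(q=g_1\),
\(\hat q=\hat g\) and \(r=f_1\), the entries in each row are nonzero and
have the same sign. Their sum is one, so they are positive. The same
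reasoning applies to \(L\).

Multiplying the expansion \eqref{eq:weights} of \(f\) by \(f_1\) and
applying \(\hat g(\partial)\) gives
\[
 \hat g(\partial)(f-xf_1)=-\mu h_1-\sum_jw_j(f)\,\ell_j.
\]
At \(c_i\) this equals \(-h_1'(c_i)\,(Kw(f))_i\). Likewise,
\(\hat f(\partial)(g-xg_1)\) takes the value \(-h_1'(c_i)\,(Lw(g))_i\)
there, while \(h-xh_1\) takes the value \(h(c_i)=-h_1'(c_i)\,w_i(h)\).
Evaluating \eqref{eq:leibniz} at \(c_i\) thus proves \eqref{eq:transport}.
Finally, \(w(f)\) and \(w(g)\) are positive by
Lemma~\ref{lem:weights}(i). Hence so is \(w(h)\), and the same lemma gives
\(h\in\cP_n\).
\end{proof}

\begin{example}[Cubics]
Let \(f=x^3-3x+\xi\) and \(g=x^3-3x+\eta\), with \(|\xi|,|\eta|<2\). Then
\(h=x^3-6x+\xi+\eta\). The weights of \(f\), \(g\) and \(h\) are
\(1\pm\xi/2\), \(1\pm\eta/2\) and \(2\pm(\xi+\eta)/(2\sqrt2)\), and
\[
 K=L=\frac1{2\sqrt2}
 \begin{pmatrix}\sqrt2+1&\sqrt2-1\\ \sqrt2-1&\sqrt2+1\end{pmatrix}.
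\]
By \eqref{eq:fisher}, the two sides of \eqref{eq:stam} differ by
\((\xi^2+\eta^2)/2-(\xi+\eta)^2/8\). This vanishes only when
\(\xi=\eta=0\), that is, when \(f=g=\He_3\).
\end{example}

\section{Equality in Stam and entropy power}\label{sec:equality}

One application of Jensen's inequality treats both means.

\begin{lemma}[Superadditivity of the means]\label{lem:means}
Let \(n\geq2\), \(f,g\in\cP_n\) and \(h=f\boxplus_ng\). For \(M=M_{-1}\)
and for \(M=M_0\),
\[
 M(w(h))\geq M(w(f))+M(w(g)),
\]
with equality if and only if \eqref{eq:hermite-pair} holds.
\end{lemma}

\begin{proof}
Take \(\varphi(t)=1/t\) if \(M=M_{-1}\), and \(\varphi(t)=-\log t\) if
\(M=M_0\). Then \(\varphi\) is strictly convex and strictly decreasing on
\((0,\infty)\), and \(\varphi(M(u))=\frac1m\sum_j\varphi(u_j)\). Put
\[
 U=M(w(f)),\quad V=M(w(g)),\quad
 u=\frac{w(f)}U,\quad v=\frac{w(g)}V,\quad \lambda=\frac U{U+V}.
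\]
Since \(M\) is homogeneous, \(M(u)=M(v)=1\). By
Theorem~\ref{thm:transport},
\[
 \frac{w_i(h)}{U+V}
 =\sum_j\lambda K_{ij}u_j+\sum_j(1-\lambda)L_{ij}v_j
\]
is a convex combination of the \(2m\) numbers \(u_j,v_j\), with every
coefficient positive. Apply Jensen's inequality and average over \(i\).
Because the columns of \(K\) and \(L\) sum to one, we obtain
\[
 \varphi\Bigl(\frac{M(w(h))}{U+V}\Bigr)
 \leq\frac\lambda m\sum_j\varphi(u_j)
     +\frac{1-\lambda}m\sum_j\varphi(v_j)=\varphi(1).
\]
Hence \(M(w(h))\geq U+V\). Equality holds exactly when the \(2m\) numbers
all coincide, that is, when \(w(f)\) and \(w(g)\) are both constant
vectors. By Lemma~\ref{lem:weights}(ii), this is \eqref{eq:hermite-pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:fisher}, the assertions about \eqref{eq:stam} are
Lemma~\ref{lem:means} with \(M=M_{-1}\).

For \eqref{eq:epi} we use induction on \(n\). When \(n=2\), formula
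\eqref{eq:entropy} reads \(\cN_2(p)=4M_0(w(p))\), and
Lemma~\ref{lem:means} applies directly. Let \(n\geq3\) and \(\theta=2/n\).
For \(p\in\{f,g,h\}\), consider the positive numbers
\(G_p=n^{n/m}M_0(w(p))\) and \(N_p=\cN_m(p_1)\), so that
\(\cN_n(p)=G_p^\theta N_p^{1-\theta}\). Lemma~\ref{lem:means} gives
\(G_h\geq G_f+G_g\). The induction hypothesis and \eqref{eq:derivative}
give \(N_h\geq N_f+N_g\). With H\"older's inequality, these yield
\[
 \cN_n(h)\geq(G_f+G_g)^\theta(N_f+N_g)^{1-\theta}
 \geq G_f^\theta N_f^{1-\theta}+G_g^\theta N_g^{1-\theta}
 =\cN_n(f)+\cN_n(g).
\]
The first inequality is strict unless \(G_h=G_f+G_g\). Equality in
\eqref{eq:epi} therefore forces \eqref{eq:hermite-pair}, by
Lemma~\ref{lem:means}.

Conversely, assume \eqref{eq:hermite-pair}. By
Lemma~\ref{lem:weights}(ii) and \eqref{eq:transport}, all weights of \(h\)
equal \(\tau+\sigma\), so \(h\) is a translate of \(H_{n,\tau+\sigma}\).
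Entropy power is invariant under translation and homogeneous of degree two
in the roots, so \(\cN_n(H_{n,t})=t\,\cN_n(\He_n)\) for every \(t>0\). Thus
equality holds in \eqref{eq:epi}.
\end{proof}

\section{Further questions}

The deficit in Lemma~\ref{lem:means} measures how effectively \(K\) and
\(L\) mix the weights. A uniform bound on this mixing would be a step
toward stability estimates of the kind proposed in~\cite[\S8]{HH26}.

\begin{question}[Uniform mixing]
For \(n\geq3\), is there \(\kappa_n<1\) such that
\(\|Ku\|_2\leq\kappa_n\|u\|_2\) whenever \(\sum_ju_j=0\) and the roots of
\(f,g\in\cP_n\) have the same variance?
\end{question}

\end{document}
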